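\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\sk}[2]{\langle #1,#2\rangle}

\title[Billiard itineraries and hyperbolic polyhedra]{On billiard itineraries characterizing \\ convex hyperbolic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact convex polyhedron in a hyperbolic space of dimension at least three is determined up to isometry by its bounce spectrum, i.e. by the sequences of faces visited by its billiard trajectories. In fact, the periodic trajectories suffice, and their lengths are not needed. Hence, the flexible tables found by Erlandsson, Leininger and Sadanand in the hyperbolic plane have no convex counterparts in higher dimensions. The proof recognizes from the itineraries the two continuations of a trajectory through a face of codimension two, and uses them to conjugate reflection groups at infinity.
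\end{abstract}

\maketitle

\section{Introduction}

A billiard trajectory in a polyhedron leaves a combinatorial trace, its \emph{itinerary}, which lists the faces that it hits. The set $\B(P)$ of itineraries of all trajectories in $P$ that avoid the faces of codimension two is called the \emph{bounce spectrum} of $P$. It records neither lengths nor angles, and one may ask how much of the table it remembers. In dimension two the answer is known. Duchin, Erlandsson, Leininger and Sadanand proved that it determines a Euclidean polygon up to similarity, except for affine deformations of right-angled polygons \cite{DELS21}, see also \cite{BT14,CCDLO18}. Erlandsson, Leininger and Sadanand settled the hyperbolic case \cite{ELS22}. Most hyperbolic polygons are determined up to isometry, but certain polygons tiled by a reflection group, for instance right-angled pentagons, can be deformed without changing the bounce spectrum. The proofs in \cite{DELS21,ELS22} depend on the cyclic order of a circle at infinity. For hyperbolic polyhedra the coding has been studied in the ideal case \cite{Sin20}, but to our knowledge the rigidity problem has remained open in every dimension above two.

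Here we solve it for convex polyhedra. By a \emph{table} we mean a compact convex polyhedron with nonempty interior in a hyperbolic space of dimension at least $2$, whose faces of codimension one, the \emph{facets}, are labelled bijectively by a finite set $I$.

\begin{maintheorem}\label{thm:A}
Let $P\subset\Hy^n$ and $Q\subset\Hy^{n'}$ be tables with $n\geq 3$. Then $\B(P)=\B(Q)$ if and only if $n=n'$ and some label preserving isometry maps $P$ onto $Q$.
\end{maintheorem}

Nothing is assumed about the dihedral angles or the combinatorial types of $P$ and $Q$. In contrast to \cite{ELS22}, however, we do assume convexity.

A countable part of the bounce spectrum is already enough. Let $\Per(P)\subset\B(P)$ be the set of periodic itineraries. These are precisely the itineraries of the periodic trajectories. Let $G_P$ be the group generated by the reflections $s_i$, $i\in I$, in the facets of $P$.

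\begin{maintheorem}\label{thm:B}
Let $P\subset\Hy^n$ and $Q\subset\Hy^{n'}$ be tables with $\Per(P)=\Per(Q)$. Suppose that $n\geq3$ or that $G_P$ is not discrete. Then $n=n'$ and some label preserving isometry maps $P$ onto $Q$.
\end{maintheorem}

In other words, the marked length spectrum determines the table even after all lengths have been erased from it. For rational Euclidean polygons a statement of this kind is due to Bobok and Troubetzkoy \cite{BT14}. We are not aware of an earlier one for hyperbolic polygons.

The dynamical part of the proof is the following result, which has no exceptions. We denote the reflections of $Q$ by $s_i'$.

\begin{maintheorem}\label{thm:C}
Let $P\subset\Hy^n$ and $Q\subset\Hy^{n'}$ be tables with $\Per(P)=\Per(Q)$. Then $n=n'$ and there is a homeomorphism $f$ of $\partial\Hy^n$ with $f\circ s_i=s_i'\circ f$ for all $i\in I$.
\end{maintheorem}

Theorem \ref{thm:B} follows from it by Mostow rigidity if $G_P$ is discrete, and by a density argument otherwise.

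Our starting point is an idea of Lange \cite[Section~3]{La22}. He approximates a trajectory that runs into a face of codimension two from both sides, unfolds the table in the normal plane, and compares the two limits. They always agree only if the dihedral angle is of the form $\pi/m$, and in this way he characterizes alcoves by the continuity of their billiard. We compare the same two limits in a second table. Their itineraries have a common past, and we show that they describe one and the same geodesic in $Q$, as they do in $P$. In dimension two such branching pairs are detected by the chains of Bankovic and Leininger \cite{BL18}, which are also used in \cite{DELS21,ELS22}. Our substitute for the cyclic order is the observation that a typical past, in the sense of Baire, determines the whole geodesic, see Lemma \ref{lem:pinning}. Such a past has only two futures if it leads into a face of codimension two. This property can be read off from the itineraries, and by convexity it leaves no room in $Q$ between the two limits.

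\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the notation and collects some estimates. In Section \ref{sec:regular} we show that asymptotic trajectories are typically separated by finitely many singular ones, and that periodic trajectories are dense. Trajectories through faces of codimension two are studied in Section \ref{sec:ridge}. Up to this point only one table is involved. Theorem \ref{thm:C} is proved in Section \ref{sec:boundary}, and Theorems \ref{thm:A} and \ref{thm:B} in Section \ref{sec:groups}. The last section only needs the statements of Lemma \ref{lem:closing} and Proposition \ref{prp:boundary}.

\section{Preliminaries}\label{sec:prelim}

Let $P\subset\Hy^n$ be a table with facets $F_i$, $i\in I$, and let $H_i$ be the hyperplane spanned by $F_i$. We fix an interior point $o$ of $P$. The letter $C$ denotes positive constants that depend only on $P$. Recall that in the Klein model centered at a point $p$ the space $\Hy^n$ is the open unit ball, geodesics are chords, and the isometries fixing $p$ are the orthogonal maps.

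\subsection{Billiards on hyperbolic polyhedra}
Faces of codimension two are called \emph{ridges}. A \emph{mirror} is an image of some $H_i$ under $G_P$. A \emph{hinge} is an image under $G_P$ of the subspace spanned by a ridge. There are countably many mirrors and hinges.

A \emph{line} $\ell$ is an oriented complete geodesic, with backward endpoint $\ell^-$ and forward endpoint $\ell^+$. Let $\Li$ be the set of lines that meet the interior of $P$. If $\ell\in\Li$ leaves $P$ through the relative interior of $F_i$, then the billiard map is defined at $\ell$ by $T\ell=s_i\ell$. It preserves the isometry invariant smooth measure $\mu$ on the space of lines, and $\mu(\Li)<\infty$. We call $\ell\in\Li$ \emph{forward regular}, \emph{backward regular} or \emph{regular} if $T^k\ell$ is defined for all $k\geq0$, $k\leq0$ or $k\in\Z$, respectively. A line in $\Li$ that meets no hinge is regular.

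The itinerary $\sigma=\sigma(\ell)\in I^\Z$ of a regular line is defined by the condition that $T^k\ell$ enters $P$ through $F_{\sigma_k}$ and leaves it through $F_{\sigma_{k+1}}$. We call $(\sigma_k)_{k\leq0}$ the \emph{past} and $(\sigma_k)_{k\geq1}$ the \emph{future}. A backward regular line still has a past, and a forward regular line has a future. Each letter is locally constant where it is defined.

For $\sigma\in I^\Z$ we define $g_k=g_k(\sigma)\in G_P$ and $D_k=D_k(\sigma)$, $k\in\Z$, by
\[
 g_0=\mathrm{id},\qquad g_k=g_{k-1}s_{\sigma_k},\qquad D_k=g_kF_{\sigma_k}.
\]
Thus $D_k$ is the common facet of $g_{k-1}P$ and $g_kP$. If $\sigma=\sigma(\ell)$, then $T^k\ell=g_k^{-1}\ell$, and $\ell$ crosses the relative interiors of the $D_k$ at increasing times $t_k$, with respect to arclength. Conversely, suppose that $\sigma\in\B(P)$ and that a line enters $P$ through $D_0$ and crosses the relative interiors of $D_{-r},\ldots,D_0$ transversely. Then its past ends with $\sigma_{-r}\ldots\sigma_0$, because it meets the boundary of each of the convex sets $g_{-r}P,\ldots,g_{-1}P$ in only two points.

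\begin{lem}\label{lem:collisions}
There is a constant $\kappa>0$ such that $t_k-t_j\geq\kappa(k-j)-C$ for all regular lines and all $j\leq k$.
\end{lem}
\begin{proof}
A small ball around a point $p\in P$ only meets facets that contain $p$. In the Klein model centered at $p$ a trajectory in this ball is a Euclidean billiard trajectory in a polyhedral angle. The number of bounces of such trajectories is uniformly bounded \cite{Si78,BFK98}. By compactness of $P$, there is thus a uniform bound on the number of bounces in time intervals of some fixed length.
\end{proof}

\subsection{Limits of itineraries}
Let $\Sigma_P$ be the closure of $\B(P)$ in the compact space $I^\Z$, and let $S$ be the shift, $(S\sigma)_k=\sigma_{k+1}$.

\begin{lem}\label{lem:limit}
For $\sigma\in\Sigma_P$ the points $g_ko$ converge for $k\to\pm\infty$ to distinct points $\xi^\pm_P(\sigma)\in\partial\Hy^n$. The line $\ell_P(\sigma)$ from $\xi_P^-(\sigma)$ to $\xi_P^+(\sigma)$ meets all $D_k$ and depends continuously on $\sigma$. Moreover, $\ell_P(S\sigma)=s_{\sigma_1}\ell_P(\sigma)$, and $\ell_P(\sigma(\ell))=\ell$ for regular $\ell$.
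\end{lem}
\begin{proof}
Write $\sigma$ as a limit of itineraries of regular lines. After passing to a subsequence, these lines converge to a line $\ell$ and their bounce times converge to times $t_k$. Then $\ell(t_k)\in D_k$, and the $t_k$ satisfy the estimate of Lemma \ref{lem:collisions}. Since $g_ko$ has bounded distance from $\ell(t_k)$, it converges to $\ell^\pm$. In particular, $\ell$ is determined by $\sigma$. The same argument, applied to the lines of a convergent sequence in $\Sigma_P$, proves continuity. The two identities follow from the definitions.
\end{proof}

Note that $\xi_P^+(\sigma)$ only depends on the future of $\sigma$, and $\xi^-_P(\sigma)$ only on its past. Regular lines are dense in $\Li$, so every $\ell\in\Li$ is of the form $\ell_P(\sigma)$. Any such $\sigma$ is a limit of itineraries of regular lines converging to $\ell$. Hence, it contains all letters of the itinerary of $\ell$ that are defined. We also see that a regular line with a periodic itinerary is periodic under $T$.

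\subsection{Distance to the singular lines}
We fix a complete Riemannian metric $d$ on the space of lines. Let $Z$ be the set of lines that meet a ridge of $P$, and put $\rho(\ell)=d(\ell,Z)$.

\begin{lem}\label{lem:margin}
We have $\mu(\{\ell\in\Li\mid\rho(\ell)\leq\delta\})\leq C\delta$ for all $\delta>0$. If $\ell\in\Li$ and $d(\ell,\ell')<\rho(\ell)$, then $\ell'$ enters and leaves $P$ through the relative interiors of the same facets as $\ell$.
\end{lem}
\begin{proof}
The space of lines has dimension $2n-2$. A line in $Z$ is given by a point on a ridge and a direction, so $Z$ is a finite union of Lipschitz images of cubes of dimension $2n-3$. This gives the estimate. The set of lines that enter and leave through the relative interiors of two given facets is open and closed in the complement of $Z$, and metric balls are connected.
\end{proof}

\begin{lem}\label{lem:hyperbolic}
There is a constant $\varepsilon_0>0$ with the following property. Let $\ell$ be regular, $g_k=g_k(\sigma(\ell))$, let $\ell'$ be any line and put $\delta_k=d(g_k^{-1}\ell,g_k^{-1}\ell')$.
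\begin{enumerate}
\item If $\delta_0,\delta_N\leq\varepsilon_0$, then $\delta_k\leq C(\delta_0e^{-\kappa k}+\delta_Ne^{-\kappa(N-k)})$ for $0\leq k\leq N$.
\item If $\ell'$ meets $P$ and has the same forward (resp. backward) endpoint as $\ell$, then $\delta_k\leq C\delta_0e^{-\kappa|k|}$ for all $k\geq0$ (resp. $k\leq0$).
\end{enumerate}
\end{lem}
\begin{proof}
Use the upper half space model with $\ell(t)=(0,e^t)$. We describe $\ell'$ by its backward endpoint $a$ and by the image $b$ of its forward endpoint under the inversion in the unit sphere. The dilation by $e^{-t}$ replaces $(a,b)$ by $(e^{-t}a,e^tb)$. The isometry $g_k^{-1}$ is this dilation for $t=t_k$, followed by an isometry from a fixed compact set. Therefore, $\delta_k$ is comparable to $e^{-t_k}|a|+e^{t_k}|b|$ as long as one of the two quantities is small. If $a=0$ or $b=0$, the same holds as long as they are bounded. Both claims now follow from Lemma \ref{lem:collisions}.
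\end{proof}

\subsection{Pencils}\label{sub:pencils}
In a Klein model, a line with a given endpoint $\xi\in S^{n-1}$ is described by the point $y\in\xi^\perp$ in which its straight extension meets $\xi^\perp$. This is the central projection from $\xi$. The lines meeting a given convex set correspond to a convex set of points $y$. The lines meeting a given hinge correspond to a null set. So for every $\xi$ almost every line in $\Li$ with endpoint $\xi$ is regular.

A \emph{forward pencil} consists of the lines $\ell_s\in\Li$ with forward endpoint $\xi$ and $y=y_0+se$, where $e\perp\xi$ is a unit vector and $y_0\perp\xi,e$. Here we use the model centered at $o$, and $s$ ranges over a bounded open interval. \emph{Backward pencils} are defined in the same way. We equip the pencils with the measure $d\xi\,de\,dy_0$. By Fubini's theorem, the integral over all pencils of the length of $\{s\mid\ell_s\in A\}$ is at most $C\mu(A)$ for measurable $A\subset\Li$.

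We call a line \emph{simple} if it is not contained in a mirror and meets at most one hinge. The trajectory of a simple line in $\Li$ is forward or backward regular. If it hits a ridge, then it does so in a relative interior point.

\begin{lem}\label{lem:simple}
In almost every pencil all lines are simple, and all but countably many are regular.
\end{lem}
\begin{proof}
The lines of a pencil lie in an affine plane $\Pi$. Almost every plane meets the affine span of each hinge in exactly one point, and these points are distinct for distinct hinges. For such a plane only countably many $\xi\in\Pi\cap S^{n-1}$ are collinear with two of the points. Finally, almost every $\xi$ does not lie in the boundary of a mirror.
\end{proof}

\section{Regular trajectories}\label{sec:regular}

The two lemmas in this section are versions of standard arguments for hyperbolic systems with singularities, cf. \cite{KS86}. The second one follows Katok's closing lemma \cite{Ka80}. We include the proofs since we need these precise statements.

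\begin{lem}\label{lem:cuts}
Almost every forward pencil contains only finitely many lines that are not forward regular. Almost every backward pencil contains only finitely many lines that are not backward regular.
\end{lem}
\begin{proof}
By time reversal it suffices to treat forward pencils. For $k\geq0$ let $N_k$ be the number of parameters $s_0$ for which $T^k\ell_{s_0}$ is defined and leaves $P$ through a ridge. For such an $s_0$ and small $\eta>0$, the lines $\ell_s$ with $|s-s_0|<\eta$ have the same letters $\sigma_1,\ldots,\sigma_k$ as $\ell_{s_0}$. By Lemma \ref{lem:hyperbolic}, (2) the regular ones among them satisfy $\rho(T^k\ell_s)\leq C\eta e^{-\kappa k}$. Hence, for almost every pencil
\[
 N_k\leq\liminf_{\eta\to0}\frac1{2\eta}\,\mathrm{length}\bigl(\{s\mid\rho(T^k\ell_s)\leq C\eta e^{-\kappa k}\}\bigr),
\]
where $\eta$ runs through a fixed null sequence. By Fatou's lemma, the invariance of $\mu$ and Lemma \ref{lem:margin}, the integral of the right hand side over all pencils is at most $Ce^{-\kappa k}$. So $\sum_kN_k$ is finite almost everywhere.
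\end{proof}

For $c>0$ let $\Li_c$ be the set of regular lines with $\rho(T^k\ell)\geq ce^{-\kappa|k|/2}$ for all $k\in\Z$.

\begin{lem}\label{lem:closing}
For almost every $\ell\in\Li$ there is some $c>0$ such that $\ell$ is a limit of periodic lines in $\Li_{c/2}$. In particular, periodic regular lines are dense in $\Li$, and $\Per(P)$ is dense in $\Sigma_P$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:margin} and the Borel--Cantelli lemma, almost every line belongs to some $\Li_c$. By Poincar\'e recurrence, for almost every $\ell\in\Li_c$ there is a sequence of integers $N\to\infty$ with $T^N\ell\in\Li_c$ and $T^N\ell\to\ell$. Along this sequence $g_No\to\ell^+$. Also $g_N^{-1}o\to\ell^-$, since $T^N\ell$ passes through $g_N^{-1}P$ a long time before it reaches $P$. Hence, for large $N$ the isometry $g_N$ is loxodromic, and its oriented axis $\lambda_N$ converges to $\ell$.

We apply Lemma \ref{lem:hyperbolic}, (1) with $\ell'=\lambda_N$. Both $\delta_0=d(\ell,\lambda_N)$ and $\delta_N=d(T^N\ell,\lambda_N)$ tend to zero. On the other hand, as $\ell$ and $T^N\ell$ lie in $\Li_c$,
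\[
 \rho(T^k\ell)\geq c\max\{e^{-\kappa k/2},e^{-\kappa(N-k)/2}\},\qquad 0\leq k\leq N.
\]
For large $N$ we thus have $\delta_k\leq\rho(T^k\ell)/2$ for $0\leq k\leq N$. By Lemma \ref{lem:margin} it follows that $T^k\lambda_N=g_k^{-1}\lambda_N$ for these $k$. In particular, $T^N\lambda_N=\lambda_N$. Moreover, $\lambda_N$ satisfies the displayed estimate with $c/2$ in place of $c$, and so $\lambda_N\in\Li_{c/2}$ by periodicity. The last claim holds because the itinerary is continuous on the set of regular lines.
\end{proof}

\section{Trajectories through a ridge}\label{sec:ridge}

In this section $\ell_0\in\Li$ is a simple line that leaves $P$ at a point $x$ of a ridge $F_i\cap F_j$. In particular, $\ell_0$ is backward regular. We work in the Klein model centered at $x$.

\subsection{The two continuations}
We first carry out the two-sided approximation from \cite[Lemma~3.2 and Proposition~3.3]{La22}.

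\begin{lem}\label{lem:two}
There are exactly two sequences $\sigma\in\Sigma_P$ with $\ell_P(\sigma)=\ell_0$. One of them, $\sigma^i$, has $\sigma_1=i$. The other one, $\sigma^j$, has $\sigma_1=j$.
\end{lem}
\begin{proof}
Such a sequence is a limit of itineraries of regular lines that converge to $\ell_0$. These lines eventually leave $P$ through $F_i$ or $F_j$, and both cases can be arranged. We have to show that the limit is unique in each case, say for $F_i$. Its past is the past of $\ell_0$.

In a small ball around $x$ the table is the product of a plane wedge of some angle $\alpha$ with $\R^{n-2}$. We project to the plane of the wedge. Let $\beta\in(0,\alpha)$ be the angle between $F_i$ and the ray along which $\ell_0$ arrives. Seen from the vertex, the part of an approximating line within the ball sweeps out an angle that tends to $\pi$, and it turns towards $F_i$. The walls of the unfolded wedge on this side lie at the angles $\beta+k\alpha$, $k\geq0$. None of these angles equals $\pi$, because $\ell_0$ does not lie in a mirror. So the approximating lines eventually cross precisely the walls with $\beta+k\alpha<\pi$. They leave the ball in a fixed copy $gP$ of the table, close to a point of $\ell_0$ in the interior of $gP$. From this point on $\ell_0$ meets no hinge. Hence, all further letters converge as well.
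\end{proof}

\begin{rem}
If $\alpha=\pi/m$, then $\sigma^i$ and $\sigma^j$ only differ in a block of $m$ letters. This is the continuous case of \cite{La22}. The arguments below apply to all values of $\alpha$ alike.
\end{rem}

\subsection{Pasts that determine the line}
A past determines the backward endpoint of a line. In general, an open set of lines with this endpoint shares the past. The next lemma shows that the opposite behaviour is typical in the sense of Baire.

\begin{lem}\label{lem:pinning}
Arbitrarily close to $\ell_0$ there are backward regular lines $\ell_1$ through $x$ such that $\ell_P(\sigma)=\ell_1$ for every $\sigma\in\Sigma_P$ that has the past of $\ell_1$.
\end{lem}
\begin{proof}
Let $O\subset S^{n-1}$ be the open set of those $\xi$ for which the ray from $x$ towards $\xi$ enters the interior of $P$. It contains $\ell_0^-$. For $\xi\in O$ let $\ell_\xi$ be the line through $x$ with backward endpoint $\xi$. It is backward regular unless $\xi$ lies in one of countably many great subspheres.

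Let $w=\sigma_{-r}\ldots\sigma_0$ be a final part of the past of such a line. The hyperplanes of the corresponding facets $D_{-r},\ldots,D_0$ are crossed transversely by this line before it reaches $x$, so they do not contain $x$. Let $K_w\subset S^{n-1}$ be the set of directions that belong to the convex cones over all of $D_{-r},\ldots,D_0$. These cones have a common interior point. Hence, $K_w$ is compact and equals the closure of its interior, and for $\xi$ in its interior the past of $\ell_\xi$ ends with $w$. The diameter of $K_w$ tends to zero as $r\to\infty$, by Lemma \ref{lem:collisions}. For $\xi\in S^{n-1}$ put
\[
 Y_w(\xi)=\{y\in\xi^\perp\mid\text{the straight line through $\xi$ and $y$ meets }D_{-r},\ldots,D_0\}.
\]
The set of pairs $(\xi,y)$ with $y\in Y_w(\xi)$ is compact.

Fix a unit vector $e$ and let $\xi_0$ maximize $\sk{\cdot}{e}$ on $K_w$. We claim that
\begin{equation}\label{eq:halfspace}
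 \sk{y}{e}\leq0\qquad\text{for all }y\in Y_w(\xi_0).
\end{equation}
Indeed, each $D_k$ contains a point $u\xi_0+(1-u)y$, and $u<1$ since this point lies in the open unit ball. The cone over $D_k$ contains this point as well as $\xi_0$. By convexity it contains $\xi_0+\tau y$ for all small $\tau\geq0$. Thus the normalization of $\xi_0+\tau y$ lies in $K_w$ for small $\tau\geq0$, and differentiating at $\tau=0$ gives (\ref{eq:halfspace}).

For $\delta>0$ let $U(e,\delta)$ be the set of those $\xi$ for which there is a word $w$ as above such that $\xi$ is an interior point of $K_w$ and $\sk{y}{e}<\delta$ for all $y\in Y_w(\xi)$. By compactness this set is open, and by (\ref{eq:halfspace}) it meets every $K_w$. Since every nonempty open subset of $O$ contains some $K_w$, it is dense in $O$. By Baire's theorem there is a dense set of $\xi\in O$ for which $\ell_\xi$ is backward regular and which lie in $U(e,\delta)$ for a countable dense set of vectors $e$ and all rational $\delta>0$.

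Let $\xi$ be such a point and let $\sigma\in\Sigma_P$ have the past of $\ell_\xi$. By Lemma \ref{lem:limit} the line $\ell_P(\sigma)$ starts at $\xi$ and meets all $D_k$, $k\leq0$. Its coordinate $y$ therefore satisfies $\sk{y}{e}\leq0$ for a dense set of $e$. So $y=0$, i.e. $\ell_P(\sigma)=\ell_\xi$.
\end{proof}

Now we combine this lemma with the results of Section \ref{sec:regular}. The conclusion only refers to $\Per(P)$ and its closure.

\begin{prp}\label{prp:isolate}
Let $V^i$ and $V^j$ be neighborhoods of $\sigma^i$ and $\sigma^j$ in $\Sigma_P$. Then there are a finite word $w$ and sequences $\sigma\in\Per(P)\cap V^i$ and $\tau\in V^j$ such that
\begin{enumerate}
\item $\sigma$ and $\tau$ have the same past, and this past ends with $w$,
\item every sequence in $\Sigma_P$ whose past ends with $w$ lies in $V^i\cup V^j$.
\end{enumerate}
\end{prp}
\begin{proof}
We can assume that $V^i$ and $V^j$ are open and that the letter with index $1$ equals $i$ on $V^i$ and $j$ on $V^j$. By Lemma \ref{lem:two} and compactness, $\ell_0$ has an open neighborhood whose preimage under $\ell_P$ is contained in $V^i\cup V^j$. In this neighborhood we choose a line $\ell_1$ as in Lemma \ref{lem:pinning}. Again by compactness, a sufficiently long final part $w$ of the past of $\ell_1$ satisfies (2). It remains to find $\sigma\in\Per(P)$ and $\tau\in\Sigma_P$ that satisfy (1) and $\sigma_1=i$, $\tau_1=j$.

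The lines in a small neighborhood $W$ of $\ell_1$ have a past that ends with $w$, and they leave $P$ through $F_i$ or $F_j$. Aiming from $\ell_1^-$ at points of these two facets close to $x$, we find a segment $J\subset W$ of a backward pencil whose two ends leave through the relative interiors of $F_i$ and $F_j$. After a perturbation we can assume that the pencil satisfies Lemmas \ref{lem:simple} and \ref{lem:cuts}, and that almost all of its lines satisfy Lemma \ref{lem:closing}. By convexity the lines of $J$ that leave through $F_i$ form an interval, and so do those that leave through $F_j$. The two intervals meet in a line that leaves through the ridge. This line is simple, hence backward regular. By Lemma \ref{lem:cuts} all nearby lines of $J$ are backward regular as well, and so they all have the same past. Among them we pick regular lines $\ell_2$ and $\ell_3$ that leave through $F_i$ and $F_j$, respectively, such that $\ell_2$ is a limit of periodic lines $\lambda_N\in\Li_{c/2}$ for some $c>0$.

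Let $\lambda_N'$ be the line from $\lambda_N^-$ to $\ell_3^+$. It converges to $\ell_3$. We claim that for large $N$ it is backward regular and has the past of $\lambda_N$. With $g_k=g_k(\sigma(\lambda_N))$, Lemma \ref{lem:hyperbolic}, (2) gives a number $K$, independent of $N$, such that
\[
 d(g_{-k}^{-1}\lambda_N,g_{-k}^{-1}\lambda_N')\leq Ce^{-\kappa k}<\frac c2e^{-\kappa k/2}\leq\rho(T^{-k}\lambda_N)\qquad\text{for }k\geq K.
\]
For large $N$ the last $K$ letters of the two pasts agree, because $\ell_2$ and $\ell_3$ have the same past. The remaining letters then agree by Lemma \ref{lem:margin} and induction on $k$. This proves the claim. For large $N$ we can thus take $\sigma=\sigma(\lambda_N)$ and any $\tau\in\Sigma_P$ with $\ell_P(\tau)=\lambda_N'$.
\end{proof}

\section{The conjugacy at infinity}\label{sec:boundary}

Now let $P\subset\Hy^n$ and $Q\subset\Hy^{n'}$ be tables with $\Per(P)=\Per(Q)$. By Lemma \ref{lem:closing} we have $\Sigma_P=\Sigma_Q$, and we denote this space by $\Sigma$. Objects that belong to $Q$ carry a prime or an index $Q$. We first show that the two continuations through a ridge of $P$ are not separated in $Q$.

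\begin{prp}\label{prp:coalesce}
Let $\ell_0$ be a simple line of $P$ that leaves $P$ through a ridge $F_i\cap F_j$. Then $\ell_Q(\sigma^i)=\ell_Q(\sigma^j)$.
\end{prp}
\begin{proof}
Suppose not. Then $\ell_Q(\sigma^i)$ and $\ell_Q(\sigma^j)$ have disjoint closed neighborhoods $A^i$ and $A^j$ in the space of lines. We apply Proposition \ref{prp:isolate} to their preimages $V^i$ and $V^j$ under $\ell_Q$ and obtain $w=\sigma_{-r}\ldots\sigma_0$, $\sigma$ and $\tau$.

The lines $\ell_Q(\sigma)\in A^i$ and $\ell_Q(\tau)\in A^j$ have the same backward endpoint $\xi$. Both meet the facets $D_{-r}',\ldots,D_0'$ of the unfolding of $Q$ along $w$. Since $\sigma\in\Per(P)=\Per(Q)$, the first line is regular and crosses their relative interiors transversely. Under the central projection from $\xi$ these facets become convex sets with nonempty interior. The line $\ell_Q(\sigma)$ becomes an interior point of each of them, and $\ell_Q(\tau)$ becomes a point of each of them. The segment between the two points is a path of lines $\gamma_u$, $0\leq u\leq1$, from $\ell_Q(\sigma)$ to $\ell_Q(\tau)$. For $u<1$ the line $\gamma_u$ crosses the relative interiors of $D'_{-r},\ldots,D_0'$ transversely, and it enters $Q$ through $D_0'$.

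Hence, all regular lines of $Q$ close to $\gamma_u$ have a past that ends with $w$. Their itineraries belong to $\Sigma$, and so to $V^i\cup V^j$ by Proposition \ref{prp:isolate}, (2). Thus these lines lie in the closed set $A^i\cup A^j$, and so does $\gamma_u$. We have found a path in $A^i\cup A^j$ from $A^i$ to $A^j$, a contradiction.
\end{proof}

\begin{lem}\label{lem:endpoint}
If $\ell$ and $\tilde\ell$ are regular lines of $P$ with $\ell^+=\tilde\ell^+$, then $\xi_Q^+(\sigma(\ell))=\xi_Q^+(\sigma(\tilde\ell))$.
\end{lem}
\begin{proof}
First consider a forward pencil $(\ell_s)$ of $P$ that satisfies Lemmas \ref{lem:simple} and \ref{lem:cuts}. The lines that are not forward regular divide it into finitely many open intervals. On each of them the future is constant, and hence so is $\xi_Q^+$. Let $s_0$ be a common endpoint of two intervals. Let $\sigma$ and $\tau$ be limits of itineraries of regular lines $\ell_s$ for $s\nearrow s_0$ and $s\searrow s_0$, respectively. Their futures are those of the two intervals. There is some $k\geq0$ such that $T^k\ell_{s_0}$ is defined and leaves $P$ through a ridge. This line is simple, $\sigma$ and $\tau$ agree at the indices $1,\ldots,k$, and
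\[
 \ell_P(S^k\sigma)=T^k\ell_{s_0}=\ell_P(S^k\tau).
\]
Lemma \ref{lem:two} and Proposition \ref{prp:coalesce} imply $\ell_Q(S^k\sigma)=\ell_Q(S^k\tau)$, and so $\ell_Q(\sigma)=\ell_Q(\tau)$. Therefore, $\xi_Q^+(\sigma(\ell_s))$ takes the same value for all regular lines of the pencil.

Any two lines $\ell$ and $\tilde\ell$ as in the statement lie in a common forward pencil. We approximate it by pencils of the above kind, and $\ell$ and $\tilde\ell$ by regular lines in these pencils. The claim follows by continuity.
\end{proof}

Let $\Omega_i\subset\partial\Hy^n$ be the ideal boundary of the closed half space that is bounded by $H_i$ and does not contain $P$. The following statement includes Theorem \ref{thm:C}.

\begin{prp}\label{prp:boundary}
We have $n=n'$, and there is a homeomorphism $f$ of $\partial\Hy^n$ with $f\circ s_i=s_i'\circ f$ and $f(\Omega_i)\subset\Omega_i'$ for all $i\in I$.
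\end{prp}
\begin{proof}
Every $\xi\in\partial\Hy^n$ is the forward endpoint of a regular line $\ell$ of $P$, see Section \ref{sub:pencils}. By Lemma \ref{lem:endpoint} the point $f(\xi)=\xi_Q^+(\sigma(\ell))$ does not depend on the choice of $\ell$. If $\xi_k\to\xi$, then we can choose regular lines with endpoints $\xi_k$ that converge to $\ell$. So $f$ is continuous. The identity $f\circ\xi_P^+=\xi_Q^+$ holds on $\B(P)$, and hence on $\Sigma$. Interchanging $P$ and $Q$ yields a continuous inverse of $f$, because $\xi_P^+$ and $\xi_Q^+$ are surjective. Thus $f$ is a homeomorphism of spheres and $n=n'$.

If $\xi$ lies in the interior of $\Omega_i$, then $\ell$ can be chosen to leave $P$ through $F_i$. Its itinerary $\sigma$ has $\sigma_1=i$, and Lemma \ref{lem:limit} gives
\[
 f(s_i\xi)=\xi_Q^+(S\sigma)=s_i'\,\xi_Q^+(\sigma)=s_i'f(\xi).
\]
As $s_i$ and $s_i'$ are involutions, the same identity holds in the complement of $\Omega_i$, and by continuity it holds everywhere. Finally, $\ell_Q(\sigma)$ is a limit of regular lines that leave $Q$ through $F_i'$. So $f(\xi)\in\Omega_i'$.
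\end{proof}

\section{Rigidity of the reflection groups}\label{sec:groups}

\subsection{Discrete or dense}
The following dichotomy belongs to a well-known circle of results, cf. \cite{CG74}. For our groups it can be checked directly at the ridges.

\begin{lem}\label{lem:dense}
The group $G_P$ is either discrete and cocompact or dense in $\Isom(\Hy^n)$.
\end{lem}
\begin{proof}
Every point on a regular line lies in a copy $gP$, and these points are dense in $\Hy^n$. So $G_P$ is cocompact if it is discrete. Otherwise the Lie algebra $\mathfrak h$ of its closure is a nonzero $G_P$-invariant subspace of $\mathfrak{so}(n,1)=\Lambda^2E$, where $E=\R^{n,1}$. As $G_P$ contains reflections, it suffices to show that $\mathfrak h=\Lambda^2E$.

Let $\nu_i\in E$ be the unit normals of the facets. For a ridge $F_i\cap F_j$ the group generated by $s_i$ and $s_j$ has compact closure, and the multiples of the non-null element $\nu_i\wedge\nu_j$ are the only elements of $\Lambda^2E$ negated by both reflections. Averaging over this closure against the determinant gives the orthogonal projection onto $\R\,\nu_i\wedge\nu_j$, which therefore preserves $\mathfrak h$. Hence, every ridge is of exactly one of two types: either $\nu_i\wedge\nu_j\in\mathfrak h$ or $\nu_i\wedge\nu_j\perp\mathfrak h$.

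Fix a facet $F_i$. The cone over $F_i$ in the Lorentz space $\nu_i^\perp$ is cut out by the projections $\bar\nu_j$ of the normals of the adjacent facets, and these span $\nu_i^\perp$. We have $\sk{\nu_i\wedge\nu_j}{\nu_i\wedge\nu_k}=\sk{\bar\nu_j}{\bar\nu_k}$. If both types occurred among the ridges of $F_i$, then $\nu_i^\perp$ would split orthogonally into two nonzero subspaces, and the cone would split accordingly. One of the subspaces is spacelike, so the cone would contain a spacelike vector. This contradicts the compactness of $F_i$. So all ridges of a facet have the same type, and by connectedness all ridges of $P$ do. The elements $\nu_i\wedge\nu_j$ of the ridges span $\nu_i\wedge E$ for each $i$, and hence they span $\Lambda^2E$. Since $\mathfrak h\neq0$, they must all lie in $\mathfrak h$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}
We use Mostow's rigidity theorem in the following form: for $n\geq3$ every isomorphism between discrete cocompact subgroups of $\Isom(\Hy^n)$ is the conjugation by an isometry \cite{Mo73}.

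\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $f$ be as in Proposition \ref{prp:boundary}. We regard $\Isom(\Hy^n)$ as a closed subgroup of the homeomorphism group of $\partial\Hy^n$. Conjugation by $f$ maps $G_P$ onto $G_Q$, and it is an isomorphism of topological groups between their closures. By Lemma \ref{lem:dense} the two groups are either both discrete and cocompact or both dense. In the first case $n\geq3$ by assumption, and Mostow's theorem provides an isometry $\varphi$ with $\varphi s_i\varphi^{-1}=s_i'$ for all $i$. In the second case we obtain a continuous automorphism of $\Isom(\Hy^n)$. It permutes the maximal compact subgroups, i.e. the point stabilizers, and it preserves the Killing form. So it is again the conjugation by an isometry $\varphi$.

In both cases $\varphi^{-1}\circ f$ commutes with $G_P$. It therefore fixes the attracting fixed points of all loxodromic elements of $G_P$. These include the forward endpoints of the periodic lines, which are dense by Lemma \ref{lem:closing}. Hence, $f=\varphi$ on $\partial\Hy^n$. We conclude that $\varphi(H_i)=H_i'$ and $\varphi(\Omega_i)\subset\Omega_i'$. So $\varphi$ maps the half spaces that define $P$ to the corresponding half spaces of $Q$.
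\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Label preserving isometries preserve the bounce spectrum. Conversely, $\B(P)=\B(Q)$ implies $\Per(P)=\Per(Q)$, and Theorem \ref{thm:B} applies.
\end{proof}

Compactness of the tables was used throughout, and convexity is essential for the path constructed in Proposition \ref{prp:coalesce}. We leave the following case open.

\begin{qst}
Does Theorem \ref{thm:A} hold for nonconvex polyhedra, or for noncompact polyhedra of finite volume?
\end{qst}

\end{document}
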